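\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{break}
\theorembodyfont{\itshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\mybox}{\hspace*{\fill}\rule{2mm}{2mm}}
\newcommand{\disk}{\mathbb{D}}
\title{Orbit Equivalence of Fuchsian Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
\noindent The action of every Fuchsian lattice on the circle is shown to be
topologically orbit equivalent to $z\mapsto z^d$, for each $d\ge2$. Thus any
two lattices have the same orbits up to a homeomorphism, whatever their genus,
torsion, and number of cusps. The proof is by piecewise surgery: a Markov map
is changed by compositions of its own branches, until it has become a covering
of the circle.
\par\noindent
When the lattice has a cusp, the covering consists of finitely many M\"obius
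pieces, and it is mateable in the sense of Mj and Mukherjee. A cocompact
lattice has no mateable map at all. This answers their existence question for
closed surfaces.
\end{abstract}

\section{Introduction}\label{s1}
Let $\Gamma$ be a Fuchsian lattice, i.e.~a discrete group of
orientation-preserving isometries of the hyperbolic disk $\disk$ with a
quotient of finite area. Its orbits divide the circle $S^1=\partial\disk$ into
countable dense sets. So do the grand orbits of $F_d(z):=z^d$, $d\ge2$. Here
$x$ and $y$ belong to the same \emph{grand orbit} of a map $A$, if
$A^n(x)=A^m(y)$ for some $n,m\ge0$. Two dynamical systems are
\emph{(topologically) orbit equivalent}, if a homeomorphism sends the orbits
of one onto the orbits of the other.

How much of the group is determined by its orbits? For Kleinian lattices
acting on the sphere, all of it: by a theorem of Fisher and Whyte \cite{fw},
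every orbit equivalence is a conjugation. On the circle, Mj and Mukherjee
\cite{mm1} found punctured sphere groups that are orbit equivalent but not
isomorphic. This raises the problem of classifying the Fuchsian lattices up to
orbit equivalence, and of deciding whether rigidity survives for closed
surfaces.

The problem is closely related to the mating of groups with polynomials. Bowen
and Series \cite{bs} encode $\Gamma$ by a piecewise M\"obius map, which is
discontinuous in general. To weld it to a polynomial, one needs a continuous
map that is conjugate to $F_d$ and has the same orbits as $\Gamma$. These
\emph{mateable maps} were introduced in \cite{mm1}, see Def.~\ref{Dm}. They
were constructed there for punctured spheres, and other surfaces were excluded
under additional hypotheses. More orbifolds of genus zero were treated in
\cite{mm3} with a weaker notion. In \cite{mm2} it is asked whether mateable
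maps exist for surfaces of higher genus, with or without punctures.

The closest work is a recent preprint of Luo, Mj, and Mukherjee \cite{lmm}.
They obtain continuous Markov maps for lattices beyond these examples, by
piecewise modifications as well, and they study the failure of algebraicity
for the matings. I know that paper only in part. No priority is claimed for
the mere existence of mateable maps for lattices with cusps, or for any other
statement on finitely many pieces that it may contain.

Our method comes from Jung's construction of homeomorphisms of the Mandelbrot
set \cite{j}. He replaces a quadratic polynomial $f$ with $f\circ\eta$, where
$\eta$ is pieced together from iterates and inverse branches of $f$ on strips
bounded by preperiodic rays. On the circle of angles this gives a piecewise
linear covering, which is conjugated back to the doubling map. We use the idea
in three ways:
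\begin{itemize}
\item One part of a Markov map is composed with a homeomorphism made from the
\emph{other} parts. Such a surgery can be undone, so it preserves the grand
orbits.
\item Break points are allowed at arbitrary periodic points, not just at the
cusps. Cutting at two fixed points yields enough homeomorphisms to reduce the
Markov map to a covering of the circle.
\item Infinitely many pieces may be glued along a shrinking sequence of
fundamental domains, as in \cite[Sects.~4.3 and 5]{j}. This serves to join
two grand orbits without changing any other.
\end{itemize}
As an example, cut the circle at the angles $0,\,1/3,\,2/3$ into arcs
$b,\,c,\,e$. Doubling maps them as
\begin{equation}\label{ex}
b\to bc\,,\qquad c\to eb\,,\qquad e\to ce\,.
\end{equation}
Use the second map to replace $c$ in the other two. This gives $b\to beb$ and
$e\to ebe$, which is a covering of degree $3$ of the circle glued from $b$ and
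$e$. The first map identifies this circle with the original one, and it
follows that $F_2$ and $F_3$ are orbit equivalent.

\begin{thm}[Orbits of Lattices]\label{T}
Let $\Gamma$ be a Fuchsian lattice and $d\ge2$.

$1.$ There is an orientation-preserving homeomorphism $h:S^1\to S^1$ that maps
the orbits of $\Gamma$ onto the grand orbits of $F_d$. In particular, any two
Fuchsian lattices are topologically orbit equivalent.

$2.$ If $\Gamma$ has a cusp, $h$ can be chosen such that
$A:=h^{-1}\circ F_d\circ h$ is a mateable map for $\Gamma$.

$3.$ If $\Gamma$ is cocompact, it has no mateable map of any degree.
\end{thm}

Item~1 is the main result. For cocompact groups it cannot be obtained from
mateable maps, by item~3. The point of item~2 is that the degree is prescribed
independently of the group, which is needed to compare two groups.

Sect.~\ref{s2} collects basic facts, and the surgery is developed in
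Sect.~\ref{s3} without reference to a group. Item~2 is proved in
Sect.~\ref{s4}. The cocompact case of item~1 and item~3 are proved in
Sect.~\ref{s5}. Some consequences are discussed in Sect.~\ref{s6}.

\section{Background}\label{s2}
Arcs $[x,y]\subset S^1$ are oriented counterclockwise, from their left end $x$
to their right end $y$. All coverings preserve the orientation.

\subsection{Fuchsian Lattices}\label{s21}
The following facts are classical, cf.~\cite{be}. Every orbit of a lattice
$\Gamma$ is dense in $S^1$. Every closed arc $\ne S^1$ is mapped into any
given open arc by some element of $\Gamma$. The pairs of fixed points of
hyperbolic elements are dense in $S^1\times S^1$. The stabilizer of a point in
$S^1$ is trivial, or generated by one parabolic or hyperbolic element. Finally,
$\Gamma$ is cocompact iff it has no parabolic element, i.e.~no cusp.

\subsection{Coverings of the Circle}\label{s22}
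\begin{lem}[Straightening]\label{Ls}
A covering $A$ of the circle of degree $d\ge2$, whose grand orbits are all
dense, is conjugate to $F_d$ by an orientation-preserving homeomorphism.
\end{lem}

\textbf{Proof:} There is a continuous monotone map $h$ of degree one with
$h\circ A=F_d\circ h$, see \cite[Sect.~2.4]{kh}. The preimage under $A$ of a
fiber of $h$ consists of $d$ fibers, each of which is mapped homeomorphically.
So the union of the interiors of all fibers is open and completely invariant.
Its complement is not empty and contains a dense grand orbit. Thus all fibers
are points. \mybox

\begin{dfn}[Mateable Maps]\label{Dm}
A continuous map $A:S^1\to S^1$ is \emph{mateable} for $\Gamma$, if:

$1.$ It is a covering conjugate to $F_d$ for some $d\ge2$.

$2.$ There is a finite set $W$ with $A(W)\subset W$, such that $A$ is given by
an element of $\Gamma$ on each component of $S^1\setminus W$.

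$3.$ Its grand orbits are the orbits of $\Gamma$.

$4.$ At every periodic point, the two one-sided derivatives of the return map
are equal.
\end{dfn}

This notion is from \cite{mm1}, with the Markov condition~2 in the form of
\cite{dmp}. We do not require that every point of $W$ is a genuine break
point. Item~3 of Thm.~\ref{T} holds a fortiori with that requirement.

\section{Piecewise Surgery}\label{s3}
The surgery is described by rewriting words. Formally, our operations resemble
Tietze transformations in the theory of diagram groups \cite{gs}, and the
moves used for flow equivalence of subshifts \cite{fr}. The additional
ingredient is Lemma~\ref{Lc}.

\subsection{Combinatorial Setting}\label{s31}
Fix a finite alphabet, and a compact interval $I_a$ for each letter $a$. For a
non-empty word $w$, the interval $I_w$ is obtained by placing copies of these
intervals end to end. A \emph{link} $u\to w$ is an increasing homeomorphism
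$I_u\to I_w$. A \emph{system} consists of one link $\varphi_a:a\to w_a$ for
each letter. These links are its \emph{rules}.

Identify all endpoints of all $I_a$ to a single vertex $v$. This gives a
bouquet of circles $X$, and the rules define a continuous map $f:X\to X$ with
$f(v)=v$. Every $I_w$ projects to $X$. Points are called \emph{equivalent}, if
their projections belong to the same grand orbit of $f$.

Let $\Phi$ be a set of links. An increasing homeomorphism between subintervals
of $I_u$ and $I_w$ is \emph{derived} from $\Phi$, if its domain is a finite
union of closed intervals, on each of which it is a composition of the
following maps: restrictions of links in $\Phi$, their inverses, and
identifications between copies of one letter. We write $u\equiv w$ by $\Phi$,
if some link $u\to w$ is derived from $\Phi$. This is an equivalence relation
compatible with concatenation. A map derived from the rules sends every point
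to an equivalent one.

Replacing one occurrence of $b$ in a word with $w_b$ is a \emph{substitution}.
The result of finitely many substitutions is an \emph{expansion}. We shall use
two operations on systems:
\begin{itemize}
\item \emph{Changing a rule.} If $w_b\equiv w$ by the rules other than
$\varphi_b$, replace $\varphi_b$ with its composition $b\to w_b\to w$. The old
rule is derived from the new system and conversely, so the derived maps stay
the same. E.g., any letter $c\ne b$ may be substituted in $w_b$.
\item \emph{Deleting a letter.} If $b$ occurs in none of the words $w_c$,
remove $b$ and its rule. A composition can enter $I_b$ only by
$\varphi_b^{-1}$ and leave it only by $\varphi_b$, and these steps cancel. So
the derived maps between words without $b$ stay the same.
\end{itemize}

For a word $D$, let $S_D$ be the circle obtained by identifying the ends of
$I_D$. A link $A:D\to D^d$ defines a covering of $S_D$ of degree $d$. We say
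that it \emph{generates} the system, if the maps between subintervals of $I_D$
that are derived from the rules are precisely those derived from $A$. For the
latter, $D$ is regarded as a single letter. If $D\equiv D'$ by the rules, then
conjugation with the corresponding link turns a generating covering of $S_D$
into one of $S_{D'}$.

\begin{dfn}[Admissible Systems]\label{Da}
A system is \emph{admissible}, if there is a letter $a$ such that:

$1.$ Passing repeatedly from $b$ to the first letter of $w_b$ leads from every
letter to $a$. The same holds for the last letter of $w_b$.

$2.$ Every letter occurs in some expansion of $a$.

$3.$ Every grand orbit of $f$ is dense in $X$.
\end{dfn}

\begin{thm}[Construction of $A$]\label{TA}
Given an admissible system, a non-empty word $D$, and $d\ge2$, there is a
covering $A$ of $S_D$ that generates the system and is conjugate to $F_d$. Its
grand orbits are the classes of equivalent points in $S_D$.
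\end{thm}

The proof occupies the remainder of Sect.~\ref{s3}.

\subsection{Cutting at Two Fixed Points}\label{s32}
\begin{lem}[Cutting]\label{Lc}
Suppose that $\varphi:a\to w$ is a link and that $w$ contains a subword $aua$,
where $u$ may be empty. Then $a\equiv aua$ by $\varphi$ alone. Only the
restriction of $\varphi$ to the preimage of this subword is used.
\end{lem}

\textbf{Proof:} The two occurrences of $a$ define inverse branches
$\psi_1,\psi_2:I_a\to I_a$ of $\varphi$. Choose a fixed point $x_i$ of
$\psi_i$. The image of $\psi_1$ lies to the left of the image of $\psi_2$, so
$x_1\le x_2$. If $x_1=x_2$, this point would be the right end of $\psi_1(I_a)$
and hence of $I_a$. Likewise it would be the left end of $I_a$. Thus
$x_1<x_2$.

Now map the part of $I_a$ to the left of $x_1$ identically into the first $a$
of $aua$. Map $[x_1,x_2]$ by $\varphi$, and map the part to the right of $x_2$
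identically into the last $a$. The pieces match at $x_1$ and $x_2$, and they
form a link $a\to aua$. \mybox

\subsection{Construction of a Covering}\label{s33}
First we show that any generating covering $A$ has the required grand orbits.
Clearly $x$ and $A(x)$ are equivalent. Conversely, suppose that $x,y\in S_D$
are equivalent. If they do not belong to the grand orbit of $v$, then all
iterates of $f$ are local homeomorphisms at these points. If they do, then
right neighborhoods of both are iterated to a right neighborhood of the left
end of $I_a$, by condition~1 of Def.~\ref{Da}.

In both cases, some map derived from the rules sends a right neighborhood of
$x$ to one of $y$, and $x$ to $y$. It is derived from $A$, so $x$ and $y$ are
in the same grand orbit of $A$. In particular all grand orbits of $A$ are
dense. The degree cannot be $1$, since $A$ has a fixed point, and
Lemma~\ref{Ls} applies.

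It remains to find a generating covering of degree $d$. The system is changed
in four steps.
\begin{enumerate}
\item If a letter $b\ne a$ does not occur in $w_b$, substitute it in all other
rules and delete it. Conditions~1 and~2 persist, since $b$ is merely skipped.
Repeat this until every remaining letter $b\ne a$ occurs in $w_b$. By
condition~1, it is neither the first nor the last letter of $w_b$. From now
on, substituting a letter $\ne a$ never removes a letter from the set of
letters occurring in a word.
\item For $b\ne a$, substitute the first letter of $w_b$ until it is $a$. By
condition~1 this process ends, and the letter to be substituted is never $b$.
Treat the last letter in the same way. Conditions~1 and~2 persist, and now
every $w_b$ with $b\ne a$ has the form $aua$.
\item By condition~2, we can substitute letters $\ne a$ in $w_a$ until it
contains all letters $\ne a$. Then select one occurrence of each and
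substitute it. Now $w_a$ contains every $w_b$, $b\ne a$, as a subword.
\item By Lemma~\ref{Lc}, $w_b\equiv a$ by the rule $\varphi_a$ alone. So each
$\varphi_b$ with $b\ne a$ can be changed to a link $b\to a$. Substitute these
links in $w_a$, and delete all letters but $a$.
\end{enumerate}
What is left is a link $\varphi:a\to a^m$ that generates the original system.
We have seen that $m\ge2$, so $aa\equiv a$ by Lemma~\ref{Lc}. Every deleted
letter is related by $\equiv$ to a word in the letters remaining at that time.
Therefore $D\equiv a$ for every non-empty word $D$, and it suffices to adjust
the degree on $S_a$.

\subsection{Changing the Degree}\label{s34}
\emph{From $m\ge3$ to $d\ge3$.} Lemma~\ref{Lc} gives $a\equiv aa$ by the first
two branches of $\varphi$, and thus $a^{m-2}\equiv a^{d-2}$ by these branches.
Compose $\varphi$ with this link on the last $m-2$ copies of $a$. The new link
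$a\to a^d$ still has the same first two branches, so $\varphi$ is derived from
it.

\emph{From $2$ to $3$.} Since $\varphi$ is conjugate to $F_2$, its cycle of
period two subdivides $a=bce$ with the rules (\ref{ex}). Substitute $c$ in the
other two rules and delete it. The rules $b\to beb$ and $e\to ebe$ form a
generating covering $be\to(be)^3$, and we have $be\equiv bce=a$.

\emph{From $3$ to $2$.} The fixed point of the middle branch subdivides $a=be$
with rules $b\to beb$ and $e\to ebe$. Define a link $bebe\to(bebe)^2$ by
\[ b\cdot eb\cdot e\;\to\;beb\cdot eb\cdot ebe\,, \]
using the two rules on the outer letters and the identity in the middle. As a
covering, it identifies the second letter of $bebe$ with the fourth, and the
third with the first. It contains both rules, so it generates the system.
Finally $bebe=aa\equiv a$.

These three changes lead from any $m\ge2$ to any $d\ge2$, and Thm.~\ref{TA} is
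proved. \mybox

\section{Lattices with Cusps}\label{s4}
Here the Bowen--Series map of a suitable polygon is an admissible system.

\subsection{The Initial System}\label{s41}
Suppose that $\disk/\Gamma$ has genus $g$, and select one cusp. Cut the
quotient open to a disk along disjoint simple geodesics issuing from this
cusp: $2g$ that return to it, one to each cone point, and one to each further
cusp. This gives the classical Fricke polygon, a fundamental domain whose side
pairings generate $\Gamma$.

The vertices over the selected cusp divide $S^1$ into arcs $I_b$, and there
are at least two of them. These are our letters. Let $D$ be the word listing
them in cyclic order, so $S_D=S^1$. Let $b^*$ be the word describing the arc
complementary to $I_b$. For $I_b=[s,t]$, denote by $\gamma$ the pairing of the
side that begins at $s$. There are three cases:
\begin{itemize}
\item $I_b$ subtends a single side, which is paired with the side of $I_c$.
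Then $\gamma$ defines the rule $b\to c^*$.
\item $I_b$ subtends two sides meeting at an elliptic vertex of order $n$, and
$\gamma(s)=t$. Then $I_b$ is the union of the arcs $\gamma^{-j}(I_{b^*})$,
$1\le j<n$. The maps $\gamma^j$ on these arcs define the rule
$b\to(b^*)^{n-1}$.
\item $I_b$ subtends two sides meeting at a parabolic point $x$, and
$\gamma(s)=t$. Then $\gamma$ on $[s,x]$ and $\gamma^{-1}$ on $[x,t]$ define
the rule $b\to b^*bb^*$.
\end{itemize}

Each side pairing is derived from the rules on all of $S^1$. In the first case
it is $\varphi_b$ on $I_b$ and $\varphi_c^{-1}$ on the complement. In the
second case it permutes the arcs $\gamma^{-j}(I_{b^*})$, and all of these are
identified with $I_{b^*}$ by the rule. In the third case it is given by the
rule on $[s,x]$, and on $[x,s]$ it is the inverse of the rule on $[x,t]$. So
every element of $\Gamma$ is derived from the rules, and the equivalence
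classes are the orbits of $\Gamma$. They are dense.

In all cases the first letter of $w_b$ is the arc beginning at $\gamma(s)$. So
passing to the first letter means running through the vertex cycle of the
selected cusp. This is a cyclic permutation of the whole alphabet. Passing to
the last letter runs through the same cycle in the opposite direction. Thus
the system is admissible, with any letter as $a$.

\subsection{$A$ is Mateable}\label{s42}
Thm.~\ref{TA} provides a covering $A$ of $S^1$ with properties~1 and~3 of
Def.~\ref{Dm}. Being derived from the rules, it consists of finitely many
pieces from $\Gamma$. Conversely, every element of $\Gamma$ is derived from
$A$.

Suppose that the stabilizer of $x$ is generated by $\gamma\ne\mathrm{id}$. On
a right neighborhood of $x$, $\gamma$ is a composition of branches of $A$ and
their inverses. After cancellations we have $A^n\circ\gamma=A^m$ there. Since
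$A^n$ is locally injective, $n\ne m$. Evaluating at $x$ shows that $x$ has a
finite forward orbit. At a break point of $A$ two different elements of
$\Gamma$ have the same value, so its stabilizer is not trivial. This proves
property~2.

If $x$ is periodic, the return map on its right side is an element $\rho$ of
the stabilizer, and $\rho\ne\mathrm{id}$ by property~1. The identity
$A^n\circ\gamma=A^m$ shows that the generator $\gamma$ is a power of $\rho$,
so $\rho=\gamma^{\pm1}$. The same holds on the left side. When $\gamma$ is
parabolic, both derivatives are $1$. When it is hyperbolic, the two return
maps coincide, because both are repelling. This proves property~4, and hence
item~2 of Thm.~\ref{T} and item~1 for lattices with cusps. \mybox

\section{Cocompact Lattices}\label{s5}
From now on $\Gamma$ is cocompact. We start with a variant of the
Bowen--Series map, which has the correct orbits up to finitely many
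exceptions. Its construction is given in full, to include all signatures.

\subsection{Paths of Tiles}\label{s51}
Choose finitely many axes of hyperbolic elements, such that a compact
fundamental domain lies in a bounded component of their complement. Their
images under $\Gamma$ form a locally finite family of \emph{lines}. These cut
$\disk$ into compact convex polygons, the \emph{tiles}. The set $E\subset S^1$
of endpoints of lines is a finite union of orbits, which are called
\emph{exceptional}.

Let $T$ be a tile, and suppose that $\xi\in S^1$ is not an endpoint of a line
supporting a side of $T$. The sides whose lines separate $T$ from $\xi$ form a
chain. Let $N_\xi(T)$ be the tile across the last of them, in counterclockwise
order. For $\xi\notin E$, the \emph{path} from $T$ to $\xi$ is the sequence
$T_n:=N_\xi^n(T)$.

\begin{lem}[Paths]\label{Lp}
Let $\xi\notin E$.

$1.$ The tiles $T_n$ are distinct. They lie within a distance $\delta$ of the
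geodesic ray from any interior point of $T$ to $\xi$, where $\delta$ depends
on the family of lines only. In particular $T_n\to\xi$.

$2.$ Any two paths to $\xi$ have a tile in common.
\end{lem}

\textbf{Proof:} 1. A path crosses lines only towards $\xi$. So its tiles are
distinct, and it never crosses a line having $T$ and $\xi$ on the same side.

Since tiles are bounded, every geodesic ray crosses some line transversally.
By cocompactness there are $\lambda,\alpha>0$, such that every geodesic
segment of length $\lambda$ is crossed by a line at an angle $\ge\alpha$.
Suppose that $z$ is far from the given ray, and let $z'$ be the nearest point
of the ray. The ray lies in the half-plane opposite to $z$ that is bounded by
the perpendicular to $[z,z']$ at $z'$. A line crossing $[z,z']$ at an angle
$\ge\alpha$, sufficiently far from $z'$, misses the closure of this
half-plane. It separates $z$ from both $T$ and $\xi$, so $z$ is not on the
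path.

2. Use the projective model $\{y>x^2\}$ of the hyperbolic plane, with $\xi$ at
infinity. Since $\xi\notin E$, each line is part of the graph of an affine
function. Now $N_\xi(T)$ is the tile across the upper side of $T$ that begins
at its leftmost vertex.

Let $H_T$ be the supremum of the affine functions of all lines below $T$. Any
given point of the hyperbolic plane is separated from $T$ by finitely many
lines only. So $H_T$ is a finite convex function on $\mathbb{R}$. Over the
projection of $T$, its graph is the lower boundary of $T$.

Let $x_n$ be the abscissa of the leftmost vertex of $T_n$, and $L_n$ the
affine function of the line between $T_n$ and $T_{n+1}$. Then $x_{n+1}\le x_n$
and $H_{T_{n+1}}=\max(H_{T_n},L_n)$. To the left of $x_n$, the function $L_n$
is smaller than that of the lower side of $T_n$ at the same vertex. Therefore
$H_{T_{n+1}}=H_{T_n}$ on $(-\infty,x_n]$. By induction, the graph of $H_T$
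over $[x_{n+1},x_n]$ is part of the lower boundary of $T_{n+1}$. Since
$T_n\to\xi$ and $H_T$ is continuous, $x_n\to-\infty$. Thus the graph of $H_T$
over $(-\infty,x_0]$ lies in $\{y>x^2\}$, and every tile with a lower side on
this part of the graph belongs to the path.

Two tiles $T$ and $T'$ are separated by finitely many lines. For $x$ close to
$-\infty$, the affine functions of these lines are less than $x^2$, so they
contribute neither to $H_T(x)$ nor to $H_{T'}(x)$. Hence the two graphs agree
there, and a tile resting on this common part belongs to both paths. \mybox

\medskip
Let $Y$ be the quotient of $\{\mbox{tiles}\}\times S^1$ by $\Gamma$. It is a
finite union of oriented circles, since tiles have finite stabilizers acting
freely on $S^1$. Define
\[ \pi:Y\to S^1/\Gamma\,,\quad \pi[T,\xi]:=\Gamma\xi\,,\qquad
   B:Y\setminus W_0\to Y\,,\quad B[T,\xi]:=[N_\xi(T),\xi]\,. \]
Here $W_0$ is the finite set where $N_\xi(T)$ is not defined. The map $B$ is
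an increasing local homeomorphism preserving $\pi$, and it has one-sided
limits $B^\pm$ everywhere. Points of $Y$ over $E$ are called exceptional as
well. We note three properties:
\begin{itemize}
\item[(B1)] Non-exceptional points with the same value of $\pi$ belong to the
same grand orbit of $B$. This is item~2 of Lemma~\ref{Lp}.
\item[(B2)] There is no open interval whose forward images all avoid $W_0$.
Otherwise its points would have one and the same path, which converges to a
single point.
\item[(B3)] There is a finite set $W\supset W_0$ of exceptional points with
$B^\pm(W)\subset W$, such that every exceptional point is iterated into $W$.
\end{itemize}
To see (B3), let $\xi\in E$. The one-sided paths to $\xi$ are limits of paths
to nearby points, so item~1 of Lemma~\ref{Lp} applies to them. Eventually they
stay within the distance $\delta+1$ of the line ending at $\xi$. Modulo the
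stabilizer of $\xi$ there are only finitely many such tiles. So there is a
finite set $W_1$ of exceptional points, in which all exceptional orbits of
$B^+$ and of $B^-$ remain eventually. Let $W$ be the union of the forward
orbits of $W_0\cup W_1$ under $B^+$ and under $B^-$. It is finite, and
invariant under both maps because they agree outside of $W_0$.

\subsection{Construction of an Admissible System}\label{s52}
The vertex of our bouquet will be a non-exceptional periodic orbit, and the
points of $W$ will be hidden inside the letters.

\paragraph{Cells.} The components of $Y\setminus W$ form a Markov partition.
Consider its transition graph, with one edge $J\to J'$ for each time that
$B(J)$ runs through $J'$. Choose a strongly connected component $\mathcal J$
that no edge is leaving, and let $Y_0$ be the closure of the union of its
intervals.

By (B2), $\mathcal J$ is not a simple cycle. So it contains infinitely many
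primitive closed paths visiting every vertex at least twice. Each of them is
the itinerary of a periodic point, or a one-sided itinerary of a point in $W$.
The latter happens only finitely often. Thus there is a periodic orbit $P$
disjoint from $W$, which meets every $J\in\mathcal J$ at least twice. It is
not exceptional by (B3).

A \emph{cell} is a closed interval in $Y_0$ between consecutive points of $P$.
It is either \emph{regular}, containing no point of $W$, or \emph{singular},
containing exactly one. Fix a regular cell $a$.

The image of a regular cell $b$ under $B$ runs through a word $w_b$ of cells.
Set $G:=B$ on regular cells. Now let $s$ be a singular cell with the point
$\omega_s\in W$. For $\omega\in W$ with its left side in $Y_0$, denote by
$\ell_\omega$ the interval from the preceding point of $P$ to $\omega$. Then
$B(\ell_\omega)$ consists of a word of cells, which may be empty, followed by
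$\ell_{\omega'}$ with $\omega'=B^-(\omega)$.

Start with $\omega=\omega_s$ and apply this observation repeatedly to the
remainder. Do the same on the right side. By (B2), $s\setminus\{\omega_s\}$ is
divided into two infinite sequences of \emph{pieces} converging to $\omega_s$,
each of which is mapped onto a cell by an iterate of $B$. Define $G$ on
$s\setminus\{\omega_s\}$ by these iterates. It is well-defined when $P$ is
identified to a single vertex. From now on, keep only those cells that are
reached from $a$ under the iteration of $G$. We claim:
\begin{itemize}
\item[(G1)] Non-exceptional points of these cells with the same value of $\pi$
belong to the same grand orbit of $G$.
\item[(G2)] Every exceptional point of these cells is iterated by $G$ to some
$\omega_s$.
\end{itemize}
Indeed, the $G$-orbit of a point is a subsequence of its $B$-orbit. A skipped
point lies in $\ell_\omega\setminus\{\omega\}$ for some $\omega\in W$, or in
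the corresponding interval on the right. In particular it is not in $W$, and
(G2) follows from (B3).

For (G1), points over $\pi(P)$ are iterated to the vertex by (B1). For other
points, a skipped point that belongs to one of our cells lies in a singular
cell, and $G$ maps it to the next point of the subsequence. So all points of a
$B$-orbit that belong to our cells are in one grand orbit of $G$, and (B1)
applies again.

\paragraph{Rules for the cells.} The cells will be letters. A regular cell has
the rule $b\to w_b$ given by $B$. From a singular cell $s$, remove finitely
many pieces at both ends, at least one at each. Remove so many that every cell
which is the image of a piece is the image of a removed piece. A copy of the
remaining interval is a new letter $s'$. The rule for $s$ is
$s\to u\,s'\,\tilde u$, given by $G$ on the removed pieces and by the identity
on the rest. These \emph{cell rules} preserve $\pi$, and every cell occurs in
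an expansion of $a$ by cell rules.

If a cell $b$ begins at $p\in P$, the first letter of its rule is the cell
beginning at $B^n(p)$ for some $n\ge1$. The skipped points of $P$ are left
ends of intervals $\ell_\omega$, so the left end of the regular cell $a$ is
never skipped. Since $P$ is a single cycle, passing to first letters leads
from every cell to $a$. The same holds for last letters.

Consequently, every cell $b$ has an expansion by cell rules that is $a$ or of
the form $aua$. In the second case, $aua$ is a subword of an expansion of $a$,
and Lemma~\ref{Lc} applies. So there are links
\begin{equation}\label{psi}
\psi_b:b\to a\qquad\mbox{derived from the cell rules alone.}
\end{equation}
They preserve $\pi$.

\paragraph{Joining the exceptional orbits.} This step plays the part of the
absorption theorems in Cantor dynamics \cite{gps}. For each exceptional orbit
$O$, add a letter $c_O$ with a rule $c_O\to a\,c_O\,a$, whose middle branch is
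affine. Let $z_O$ be the fixed point of this branch. Then
$I_{c_O}\setminus\{z_O\}$ consists of two infinite sequences of intervals,
which are identified with $I_a$ by iterating the rule. Extend $\pi$ to
$I_{c_O}$ by these identifications and by $\pi(z_O):=O$.

It remains to define the rule for $s'$. It will be a link $s'\to c_O$ with
$O=\pi(\omega_s)$. The $k$-th piece of $s'$, counted from the left end, is
mapped by $G$ onto a cell $b$. Send it by $\psi_b\circ G$ onto the $k$-th copy
of $I_a$ in $I_{c_O}$, counted from the left end. Do the same from the right
end, and send $\omega_s$ to $z_O$. This is an increasing homeomorphism
preserving $\pi$.

We have obtained a system $f:X\to X$ and a map $\pi:X\to S^1/\Gamma$ with
$\pi\circ f=\pi$. Every point $y$ of a cell, other than the points $\omega_s$,
is equivalent to $G(y)$. This is obvious unless $y$ is in the middle part of a
singular cell. In that case $y$ is iterated to $\psi_b(G(y))$, which is
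equivalent to $G(y)$ by (\ref{psi}).

By (G1), each non-exceptional fiber of $\pi$ is a single grand orbit of $f$.
By (G2), all points over an exceptional orbit $O$ are iterated to $z_O$.
Therefore \emph{the grand orbits of $f$ are precisely the fibers of $\pi$.}

These fibers are dense in $X$. Every exceptional orbit meets $a$, so it
contains some $\omega_s$, and $c_O$ occurs in an expansion of $a$. The first
and the last letters lead from $s'$ to $c_O$, and from there to $a$. So the
system is admissible.

\paragraph{Proof of item~1 of Thm.~\ref{T}:} Lift $I_a$ to an arc of $S^1$.
Divide $S^1$ into two arcs with endpoints in the orbit $\pi(v)$, and map each
of them into $I_a$ by an element of $\Gamma$. The endpoints of the images
belong to the grand orbit of $v$. So a high iterate of the rules maps these
two arcs onto intervals $I_u$ and $I_w$.

With $D:=uw$ we obtain an orientation-preserving homeomorphism $S^1\to S_D$,
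which sends the orbits of $\Gamma$ onto the classes of equivalent points. By
Thm.~\ref{TA}, these are the grand orbits of a covering conjugate to $F_d$.
\mybox

\subsection{There is no Mateable Map}\label{s53}
The rules $s'\to c_O$ have infinitely many pieces. To see that this cannot be
avoided, we find a periodic point whose preimages miss a part of its orbit
under $\Gamma$.

\paragraph{Proof of item~3 of Thm.~\ref{T}:} Suppose that $A$ has
properties~1--3 of Def.~\ref{Dm}. Adding preimages to $W$ if necessary, we
have a Markov partition into at least two arcs $I_j=[l_j,r_j]$ with
$A=g_j\in\Gamma$ on $I_j$. Write $j\to k$ if $g_j(I_j)\supset I_k$. Order the
complementary arc $J_j:=[r_j,l_j]$ linearly from $r_j$ to $l_j$. If $j\to k$,
then $g_j$ is an increasing map from $J_j$ into $J_k$.

A path from $i$ to $k$ in this graph defines a composition $g\in\Gamma$, and a
cylinder $g^{-1}(I_k)\subset I_i$ on which $g$ is an iterate of $A$. Long
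cylinders are small, since $A$ is conjugate to $F_d$. For a closed path at
$j$, the arcs $g^{-n}(I_j)$ shrink to a periodic point of $A$. As $\Gamma$ has
no parabolic elements, $g$ is hyperbolic and this is its repelling fixed
point.

\emph{Step 1. There are interior points $q_j\in J_j$ with $g_j(q_j)\le q_k$
whenever $j\to k$.} Define $\sigma(j)$ by $g_j(l_j)=l_{\sigma(j)}$. For
$k\ne\sigma(j)$ we have $g_j(l_j)<l_k$, so the inequality holds as soon as
$q_k$ is close to $l_k$.

On each cycle of $\sigma$, select one index $j$ and take $q_j$ close to $l_j$.
Define the other points of that cycle as its successive images. The last
inequality of the cycle holds, because $l_j$ is repelling from both sides for
the return map in $\Gamma$. For indices not on a cycle, set
$q_j:=g_j^{-1}(q_{\sigma(j)})$ recursively. All $q_j$ can be made as close to
$l_j$ as required.

\emph{Step 2.} By Step~1, the continuous map
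\[ (\eta_k)_k\;\mapsto\;\Big(\max_{j\to k}\,g_j(\eta_j)\Big)_k \]
sends $\prod_k[r_k,q_k]$ into itself. Let $(\eta_k)$ be a fixed point. For
every path from $i$ to $k$, its composition $g$ satisfies
\begin{equation}\label{eta}
g([r_i,\eta_i])\subset[r_k,\eta_k]\,.
\end{equation}
For each $k$ there is such a path whose cylinder lies in the interior of
$I_i$. Then $g(r_i)\notin I_k$, and so $\eta_k>r_k$. Thus the arcs
$[r_k,\eta_k]$ are non-degenerate, and $\eta_k\notin I_k$.

\emph{Step 3.} Starting at any index, pass repeatedly to a predecessor that
attains the maximum. This yields a closed path at some index $j$, whose
composition fixes $\eta_j$. Let $x\in I_j$ be the periodic point of this path.
Then $x$ and $\eta_j$ are the two fixed points of a hyperbolic element. So the
stabilizer of $x$ preserves the arc $K:=[x,\eta_j]$, which contains
$[r_j,\eta_j]$.

Let $\gamma\in\Gamma$ be arbitrary. By property~3, $y:=\gamma(x)$ is in the
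grand orbit of $x$. Since $x$ is periodic, $A^n(y)=x$ for some $n\ge1$. The
component of $A^{-n}(I_j)$ containing $y$ is the cylinder of a path from some
$i$ to $j$, and its composition $g$ satisfies $g(y)=x$. So $g\circ\gamma$
fixes $x$ and preserves $K$. By (\ref{eta}),
\[ \gamma(K)=g^{-1}(K)\supset[r_i,\eta_i]\,. \]
Thus the length of $\gamma(K)$ is bounded below uniformly in $\gamma$. But $K$
is a closed arc $\ne S^1$, so this contradicts Sect.~\ref{s21}. \mybox

\section{Related Results and Possible Generalizations}\label{s6}

\subsection{Matings}
By \cite[Sect.~2]{mm1}, a mateable map of degree $d$ can be mated conformally
with every polynomial in the hyperbolic component of $z^d$. In view of item~2
of Thm.~\ref{T}, there is no restriction on the degree. E.g., every lattice
with a cusp can be mated with every quadratic polynomial in the main cardioid.
By item~3, closed surfaces are excluded from this framework. We make no claim
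about algebraic correspondences.

For cocompact $\Gamma$, our construction gives no regularity of $h$ beyond
continuity. It would be interesting to know whether $h$ can be chosen to be
quasi-symmetric.

\subsection{Other Groups Acting on the Circle}
The orbits of Thompson's group $T$ are the grand orbits of $F_2$, so $T$ is
orbit equivalent to every Fuchsian lattice. The same is true for the group of
all lifts of a lattice to the $k$-fold cover of the circle: apply
Thm.~\ref{TA} to the word $D^k$ instead of $D$.

The assumption on the orientation cannot be dropped. If a homeomorphism maps
every point into its own orbit under a lattice $\Gamma$, it agrees with an
element of $\Gamma$ on some interval by Baire's Theorem. So it preserves the
orientation. Therefore a group containing a reflection is never orbit
equivalent to a Fuchsian lattice.

\begin{thebibliography}{99}\small
\bibitem{be} A.~F.~Beardon, \emph{The Geometry of Discrete Groups},
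 Springer 1983.
\bibitem{bs} R.~Bowen, C.~Series, Markov maps associated with Fuchsian groups,
 Publ.\ Math.\ IH\'ES {\bf 50}, 153--170 (1979).
\bibitem{dmp} K.~Drach, S.~Mukherjee, L.~Pardo-Sim\'on, Transcendental
 correspondences: when Fuchsian groups take over basins of entire maps,
 arXiv:2607.06090 (2026).
\bibitem{fw} D.~Fisher, K.~Whyte, When is a group action determined by its
 orbit structure?, Geom.\ Funct.\ Anal.\ {\bf 13}, 1189--1200 (2003).
\bibitem{fr} J.~Franks, Flow equivalence of subshifts of finite type,
 Ergodic Theory Dynam.\ Systems {\bf 4}, 53--66 (1984).
\bibitem{gps} T.~Giordano, I.~Putnam, C.~Skau, Affable equivalence relations
 and orbit structure of Cantor dynamical systems,
 Ergodic Theory Dynam.\ Systems {\bf 24}, 441--475 (2004).
\bibitem{gs} V.~Guba, M.~Sapir, \emph{Diagram Groups},
 Mem.\ Amer.\ Math.\ Soc.\ {\bf 130} (1997).
\bibitem{j} W.~Jung, Homeomorphisms of the Mandelbrot set,
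 arXiv:math/0312279 (2003).
\bibitem{kh} A.~Katok, B.~Hasselblatt, \emph{Introduction to the Modern Theory
 of Dynamical Systems}, Cambridge University Press 1995.
\bibitem{lmm} Y.~Luo, M.~Mj, S.~Mukherjee, Mateability of Fuchsian lattices
 with polynomials, and failure of algebraicity, arXiv:2611.25006 (2026).
\bibitem{mm1} M.~Mj, S.~Mukherjee, Combining rational maps and Kleinian groups
 via orbit equivalence, Proc.\ London Math.\ Soc.\ {\bf 126}, 1740--1809
 (2023).
\bibitem{mm2} M.~Mj, S.~Mukherjee, Combination theorems in groups, geometry
 and dynamics, arXiv:2103.10082 (2021).
\bibitem{mm3} M.~Mj, S.~Mukherjee, Matings, holomorphic correspondences, and a
 Bers slice, J.~\'Ec.\ polytech.\ Math.\ {\bf 12}, 1445--1502 (2025).
\end{thebibliography}
\end{document}
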